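\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\EE}{\mathbb E}
\newcommand{\ii}{\mathrm i}
\newcommand{\one}{\mathbf 1}
\newcommand{\eqd}{\overset{d}{=}}
\newcommand{\Res}{\mathcal R}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title[Continuous Time Random Maxima at One Time]{Coupled Continuous Time Random Maxima Are Determined at One Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Continuous Time Random Maximum (CTRM) is the running maximum of observations separated by random waiting times. Its law at a fixed time can be computed from the joint L\'evy measure of waiting times and observations. We solve the inverse problem. Under a mild condition on the short waiting times, the joint law of the event count and the maximum at one time $T$ determines the whole model before $T$, for arbitrary coupling. In particular, a subordinator whose Laplace exponent has positive increase is determined below a level, among all subordinators, by the law of its passage time across that one level. This fails for some strictly increasing subordinators, but an arbitrarily short interval of levels suffices for all of them. For triangular arrays we deduce that convergence at one time implies functional convergence. We prove a sharp logarithmic stability estimate for the L\'evy measure of the waiting times and obtain the minimax rate $1/\log n$. It also follows that one snapshot of a solution determines the memory kernel of a general time fractional equation.
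\end{abstract}
\maketitle

\section{Introduction}

In classical extreme value theory the law of one block maximum determines the law of the observations, and hence the model. If the observations are separated by random waiting times, two further unknowns appear: the law of the waiting times, and their dependence on the observations. A record of the number of events and of the largest event in a period contains no dates, and seems to say little about either.

The direct problem is well understood. Limit theorems for such maxima were proved by Silvestrov and Teugels \cite{ST}, Meerschaert and Stoev \cite{MSt}, and Basrak and \v Spoljari\'c \cite{BS}. Hees and Scheffler \cite{HS} allowed arbitrary coupling and computed the distribution function of the limit at a fixed time from its L\'evy-exponent measure. The statistical method of \cite{HNS} uses the dates of the exceedances. Here we show that the dates are not needed for identification. The main result, Theorem \ref{main}, says that the joint law of count and maximum at one time $T$ determines the model before $T$. Even its simplest case appears to be new: if the Laplace exponent of a subordinator satisfies $\liminf_{\lambda\to\infty}\psi(2\lambda)/\psi(\lambda)>1$, then the law of the passage time across one level $T$ determines the drift and the L\'evy tail on $(0,T)$. The hypothesis leaves the L\'evy measure arbitrary away from zero, so neither scaling nor analyticity in time is available.

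The uniqueness theorems of fluctuation theory use much more information, such as a whole Wiener--Hopf factor \cite{CD,Kw} or the passage times across all levels \cite{Vid}. For time fractional equations, orders and distributions of orders have been recovered from a time trace of the solution \cite{RZ}. The survey of Li, Liu and Yamamoto \cite[Section 6]{LLY} raises the questions of fixed-time data and of stability. The closest results we know are those of Buterin \cite{Bu} and Ignatiev \cite{Ig}, who recover a convolution perturbation of a given derivative, of integer or fractional order, from one spectrum. In our problem the principal part is unknown as well, and the perturbation is a measure. We use two known ideas: the contour shift behind exponential rates in the renewal theorem \cite{Stone}, and the principle from Simon's local Borg--Marchenko theorem \cite{Simon} that exponentially close transforms come from coefficients which agree on an initial interval. We combine them in an iteration, each step of which recovers a fixed fraction of the part of $(0,T)$ that is still unknown.

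Section 2 introduces the models and collects some basic facts. Section 3 contains the uniqueness theorem, and Section 4 the resulting converse to the limit theorem of \cite{HS}. In Section 5 we find the exact order of stability. Section 6 treats governing equations and gives two examples, the second of which shows that some hypothesis on the short waiting times is necessary.

\section{Problem formulation and basic results}

After an increasing transformation we may assume that the observations lie in $[0,1]$. A hat denotes the Laplace transform of a function or measure on $[0,\infty)$, and $\varepsilon_w$ is the unit mass at $w$. Positive constants $c,C$ may change from line to line.

\begin{defi}
A \emph{model} consists of a drift $d\ge0$ and a measure $\Phi$ on $([0,\infty)\times[0,1])\setminus\{(0,0)\}$ such that $\int(w\wedge1)\,\Phi(dw,dj)<\infty$ and $\nu_x(dw):=\Phi(dw,(x,1])$ is finite for every $x\in(0,1]$. Let $\Pi$ be the first marginal of $\Phi$ on $(0,\infty)$, let $\bar\Pi(w)=\Pi(w,\infty)$, and put
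\[
\psi(\lambda)=d\lambda+\int(1-e^{-\lambda w})\,\Pi(dw),\qquad \Psi(\lambda,x)=\psi(\lambda)+\hat\nu_x(\lambda).
\]
We require $\psi\not\equiv0$. Given Poisson points $(s_l,w_l,j_l)$ with intensity $ds\otimes\Phi$, define, with $\sup\emptyset=0$,
\begin{gather*}
D(s)=d\cdot s+\sum_{s_l\le s}w_l,\qquad A(s)=\sup_{s_l\le s}j_l,\qquad E(t)=\inf\{s:D(s)>t\},\\
V(t)=\sup\{j_l:D(s_l)\le t\},\qquad U(t)=A(E(t)).
\end{gather*}
We call $E$ the \emph{count}, $V$ the \emph{CTRM} and $U$ the \emph{overshooting CTRM} (OCTRM).
\end{defi}

The process $V$ is the right-continuous version of $A(E(t-)-)$. If $\Phi$ belongs to a sum-max stable law, then $V$ and $U$ are the limit processes of \cite{HS}, and $\Psi$ is the C-L exponent used there.

The definition also covers iid pairs $(W_l,J_l)$ with renewal process $N(t)=\max\{n:W_1+\dots+W_n\le t\}$. Take $d=0$ and $\Phi=cP_{(W,J)}$ off the origin. Then
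\begin{equation}\label{poisson}
V(t)=\bigvee_{l\le N(t)}J_l,\qquad E(t)=c^{-1}(e_1+\dots+e_{N(t)+1}),
\end{equation}
where the $e_l$ are iid standard exponential and independent of the pairs. Taking Laplace transforms shows that the laws of $(E(t),V(t))$ and $(N(t),V(t))$ determine each other.

Fix $T>0$. Two models \emph{agree before $T$} if
\[
d_1=d_2,\qquad \Phi_1=\Phi_2\ \text{ on }[0,T)\times[0,1],\qquad \Pi_1[T,\infty)=\Pi_2[T,\infty).
\]
In that case $\{(E(t),V(t))\}_{t<T}$ has the same law in both models. The points with $w_l>T$ influence $(E(T),V(T))$ only through their total rate, so nothing else can be learned about them from this pair.

Our hypotheses concern a Bernstein function $f(\lambda)=q+d\lambda+\int(1-e^{-\lambda w})\Pi(dw)$, such as $\psi$ or $\Psi(\cdot,x)$.
\begin{itemize}
\item[(A)] $\liminf_{\lambda\to\infty}f(2\lambda)/f(\lambda)>1$.
\item[(B)] On some interval $(0,w_0]$ the L\'evy measure has a positive density $\pi$, and $\pi(w)\le C\pi(v)$ whenever $v\le w\le 2v\wedge w_0$.
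\end{itemize}
Condition (A), called positive increase, holds if $d>0$ or if $f$ is regularly varying at infinity with positive index. Thus it holds for all limit models in \cite[Section 4]{HS}. Condition (B) allows finite L\'evy measures. It holds for positive densities that are nonincreasing or regularly varying near zero.

By iteration in one direction and concavity in the other, (A) is equivalent to the existence of $c,\beta>0$ with $f(r\lambda)\ge cr^\beta f(\lambda)$ for $r\ge1$ and large $\lambda$. Hence (A) passes to every Bernstein function which is comparable to $f$ at infinity.

\begin{lemma}\label{compare}
For $s,\lambda>0$ and $k\in\mathbb N$,
\begin{equation}\label{tails}
P(E(T)\ge s)\le e^{\lambda T-s\psi(\lambda)},\qquad P\Big(E(T)\ge\frac{k}{4\psi(k/T)}\Big)\ge2^{-k}.
\end{equation}
If $E_1(T)\eqd E_2(T)$, then $\psi_1$ and $\psi_2$ are comparable at infinity.
\end{lemma}

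\begin{proof}
We have $\{E(T)>s\}\subset\{D(s)\le T\}\subset\{E(T)\ge s\}$. The first bound follows from Markov's inequality and continuity in $s$. For $r=1/(4\psi(k/T))$,
\[
P(D(r)>T/k)\le2\,\EE(1-e^{-kD(r)/T})\le1/2.
\]
Hence $P(D(kr)\le T)\ge2^{-k}$, which gives the second bound. If the laws agree, the two bounds yield $\psi_2(k/T)\le7\psi_1(k/T)$ and the same with the indices exchanged. Monotonicity and concavity complete the proof.
\end{proof}

Let $f$ be a Bernstein function and let $\hat\mu_s=e^{-sf}$. For $0\le z<f(\infty)$ put
\[
u(t)=\int_0^\infty e^{zs}\mu_s[0,t]\,ds .
\]
This function is nondecreasing and right-continuous, and it vanishes for $t<0$. If $\xi=\Re\zeta>0$ and $f(\xi)>z$, then
\begin{equation}\label{u}
u(t)\le\frac{e^{\xi t}}{f(\xi)-z},\qquad \hat u(\zeta)=\frac1{\zeta(f(\zeta)-z)}.
\end{equation}
For $z=0$ the next identity is equivalent to the Laplace transform formula in \cite[Theorem 4.1(a)]{HS}.

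\begin{lemma}\label{direct}
For $f=\Psi(\cdot,x)$ and every $t\ge0$,
\[
\EE\big[e^{zE(t)};V(t)\le x\big]=1+zu(t)-\nu_x*u(t).
\]
\end{lemma}

\begin{proof}
Let $\tau\le\infty$ be the first $s_l$ with $j_l>x$. Then $\mu_s=P(D(s)\in\cdot\,,\tau>s)$ and $\{V(t)>x\}=\{D(\tau)\le t\}$. Therefore
\[
e^{zE(t)}\one_{\{V(t)\le x\}}=1+z\int_0^\tau e^{zs}\one_{\{D(s)\le t\}}\,ds-e^{z\tau}\one_{\{D(\tau)\le t\}}.
\]
Take expectations, using the compensation formula for the last term.
\end{proof}

For $a>0$ write $f_1\equiv_af_2$ if $d_1=d_2$ and $q_1+\bar\Pi_1=q_2+\bar\Pi_2$ on $(0,a)$. In that case $f_2-f_1=\hat\gamma$, where $\gamma=\Pi_1-\Pi_2$ is a finite signed measure on $[a,\infty)$. The following fact is standard.

\begin{lemma}\label{support}
If $|f_2(\lambda)-f_1(\lambda)|\le e^{-a\lambda+o(\lambda)}$ as $\lambda\to\infty$, then $f_1\equiv_af_2$.
\end{lemma}

\begin{proof}
The function $f_i(\zeta)/\zeta$ is the transform of $d_i\varepsilon_0+(q_i+\bar\Pi_i(w))dw$. Let $m$ be the difference of these two measures, and let $0<a'<a$. The function $e^{a'\zeta}\hat m(\zeta)$ has exponential type in $\Re\zeta\ge1$. It is bounded on the boundary line and on the real ray. By the Phragm\'en--Lindel\"of theorem in the two quadrants, it is bounded throughout. Letting $\sigma\to\infty$ in
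\[
\int(t-w)^+m(dw)=\frac1{2\pi\ii}\int_{\Re\zeta=\sigma}e^{\zeta t}\hat m(\zeta)\zeta^{-2}d\zeta
\]
shows that the left side vanishes for $t<a'$. Thus $m=0$ on $[0,a)$.
\end{proof}

\section{Uniqueness Theorem for the CTRM and OCTRM}

\begin{theorem}\label{main}
Consider two models and one time $T>0$.
\begin{itemize}
\item[(a)] Suppose that $\psi_1$ satisfies {\rm(A)}, or that $\psi_1$ and $\psi_2$ satisfy {\rm(B)}. If $E_1(T)\eqd E_2(T)$, then $d_1=d_2$ and $\bar\Pi_1=\bar\Pi_2$ on $(0,T)$.
\item[(b)] Suppose that $\psi_1$ satisfies {\rm(A)}, or that $\Psi_1(\cdot,x)$ and $\Psi_2(\cdot,x)$ satisfy {\rm(B)} for each $x\in(0,1]$. If
\[
(E_1(T),V_1(T))\eqd(E_2(T),V_2(T)),
\]
then the models agree before $T$.
\item[(c)] If $\psi_1$ satisfies {\rm(A)}, then {\rm(b)} also holds with $U$ in place of $V$.
\item[(d)] Suppose only that $D_1$ is strictly increasing. The conclusions of {\rm(a)} and {\rm(b)} hold if the respective equality in law is assumed at each time $t\in(T-\ell,T)$, for some $\ell\in(0,T)$.
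\end{itemize}
\end{theorem}

Under (A) nothing is assumed about the second model or about either coupling. We prepare the proof with three lemmas. The first shows that $\lambda$ is the only root of $f(\zeta)=f(\lambda)$ in a strip of width proportional to $\lambda$.

\begin{lemma}\label{strip}
If $f$ satisfies {\rm(A)} or {\rm(B)}, there are $\delta\in(0,1/2)$ and $K$ such that for all large $\lambda$
\begin{equation}\label{gap}
|f(\zeta)-f(\lambda)|\ge\lambda^{-K}\min(|\zeta-\lambda|,1)\quad\text{whenever }|\Re\zeta-\lambda|\le\delta\lambda.
\end{equation}
\end{lemma}

\begin{proof}
We first check that for large $\lambda$
\begin{equation}\label{doubling}
f'(\lambda/2)\le Cf'(\lambda).
\end{equation}
Under (A) this follows from $cf(\lambda)\le f(2\lambda)-f(\lambda)\le\lambda f'(\lambda)\le f(\lambda)$. Under (B), iteration bounds $\pi(w)$ below by a power of $w$, so $f'$ decays at most polynomially. The jumps larger than $w_0$ contribute exponentially little to $f'(\lambda/2)$, and the substitution $w=2v$ bounds the rest by $Cf'(\lambda)$. In both cases \eqref{doubling} bounds $f'(\lambda)$ below by a negative power of $\lambda$.

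Next fix $r\in(0,1]$. We claim that for large $\lambda$
\begin{equation}\label{vertical}
|f(\lambda+\ii\eta)-f(\lambda)|\ge c_r\lambda f'(\lambda),\qquad|\eta|\ge r\lambda.
\end{equation}
By symmetry let $\eta>0$. Put $\Pi_\lambda(dw)=e^{-\lambda w}\Pi(dw)$. The difference in \eqref{vertical} is $X+\ii Y$, where
\[
X=\int(1-\cos\eta w)\,\Pi_\lambda(dw),\qquad Y=d\cdot\eta+\int\sin(\eta w)\,\Pi_\lambda(dw).
\]
Let $m=\eta\big(d+\int_{(0,1/\eta]}w\,\Pi_\lambda(dw)\big)$ and $p=\Pi_\lambda(1/\eta,\infty)$. Then
\[
m+p\ge r\lambda f'(2\lambda)\ge c\lambda f'(\lambda),\qquad Y\ge m/2-\sqrt{2Xp},
\]
the last by the Cauchy--Schwarz inequality. It suffices to prove $p\le C(m+X)$, since then $m+p\le C(X+|Y|)$.

Under (A) choose $M$ with $f(M\eta)\ge3f(\eta)$ for large $\eta$. Since $q+\bar\Pi(1/\eta)\le2f(\eta)$, we have $f(M\eta)\le Me^{1/r}m+2f(\eta)$. Hence
\begin{equation}\label{pm}
p\le2f(\eta)\le2Me^{1/r}m.
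\end{equation}
Under (B) the density $\pi_\lambda$ of $\Pi_\lambda$ satisfies (B) with the same constant. Also $\int_{w/2}^w(1-\cos\eta v)\,dv/v\ge c$ when $\eta w\ge1$. Therefore
\[
\Pi_\lambda(1/\eta,w_0]\le C\int_0^{w_0}\!\int_{w/2}^w(1-\cos\eta v)\pi_\lambda(v)\frac{dv}v\,dw\le CX.
\]
The rest of $p$ is $O(e^{-w_0\lambda})$, which is eventually less than $(m+p)/2$. This proves \eqref{vertical}.

By \eqref{doubling}, $|f'(\zeta)|\le Cf'(\lambda)$ for $\Re\zeta\ge\lambda/2$. Cauchy's estimate for $f''$ then gives a small $r>0$ such that $|f(\zeta)-f(\lambda)|\ge f'(\lambda)|\zeta-\lambda|/2$ on the disc $|\zeta-\lambda|\le2r\lambda$. If $\delta\le r$, the remaining points of the strip have $|\Im\zeta|\ge r\lambda$, and there $|f(\zeta)-f(\lambda)|\ge(c_r-C\delta)\lambda f'(\lambda)$. Choose $\delta$ small.
\end{proof}

Now let $f_1,f_2$ be two nonconstant Bernstein functions, and let $u_1,u_2$ be as in \eqref{u} with the same $z$. We write
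\[
\lambda_i=f_i^{-1}(z),\qquad\lambda=\max(\lambda_1,\lambda_2),\qquad H(t)=\int_{[0,t]}u_1(t-w)\,du_2(w).
\]
Note that $z=O(\lambda)$. The notation $X=O^*(Y)$ means that $|X|\le\lambda^CY$ for all large $\lambda$. If $f_1$ and $f_2$ satisfy \eqref{gap} with the same $\delta$, put $\theta=1-\delta/4$ and
\[
\Res h(t)=\frac1{2\pi\ii}\oint_{|\zeta-\lambda|=2}e^{\zeta t}\hat h(\zeta)\,d\zeta,
\]
where $\hat h$ is continued meromorphically.

\begin{lemma}\label{tauber}
Suppose that $f_1,f_2$ satisfy \eqref{gap} and $|\lambda_1-\lambda_2|\le1$. Let $h$ be one of $u_1,u_2,H$. If $0\le a\le T$ and $\gamma$ is a signed measure on $[a,\infty)$ of total variation $O^*(1)$, then
\[
\gamma*h(T)=\Res(\gamma*h)(T)+O^*(e^{\theta\lambda(T-a)}).
\]
\end{lemma}

\begin{proof}
Let $\sigma=(1-\delta/2)\lambda$. The function $\zeta\hat h(\zeta)$ is $1/(f_i-z)$ or the product of both such factors. By \eqref{gap}, in the strip $\sigma\le\Re\zeta\le\lambda+2$ it has no poles other than $\lambda_1,\lambda_2$, and it is $O^*(1)$ at distance at least one from them. The inversion integral for the primitive of $h$ converges absolutely. Moving its line from $\lambda+2$ to $\sigma$ gives, for all real $t$,
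\[
\int_{-\infty}^th(v)\,dv=\frac1{2\pi\ii}\oint_{|\zeta-\lambda|=2}e^{\zeta t}\frac{\hat h(\zeta)}\zeta\,d\zeta+O^*(e^{\sigma t}).
\]
Let $0\le t\le T$ and $\epsilon=\lambda^{-1}e^{-(\lambda-\sigma)t/2}$. Since $h$ is nondecreasing, $h(t)$ lies between its averages over $[t-\epsilon,t]$ and $[t,t+\epsilon]$. On these intervals $(\Res h)'=O^*(e^{\lambda t})$. Hence, uniformly in $t$,
\[
h(t)-\Res h(t)=O^*(\epsilon e^{\lambda t}+\epsilon^{-1}e^{\sigma t})=O^*(e^{\theta\lambda t}).
\]
For $t<0$ we have $h(t)=0$ and $\Res h(t)=O^*(1)$ uniformly. Put $t=T-w$ and integrate against $\gamma(dw)$.
\end{proof}

We treat the waiting times and the coupling together, by distinguishing two cases.

\smallskip
\emph{Case I.} Let $f_i=\psi_i$, $g_i=u_i$ and $\rho(\zeta)=1/\zeta$. Then
\[
g_i(t)=\int_0^\infty e^{zs}P(E_i(t)>s)\,ds.
\]

\emph{Case II.} Assume $\psi_1=\psi_2=\psi$ and fix $x$. Let $f_i=\Psi_i(\cdot,x)$, $\alpha_i=z\varepsilon_0-\nu_{i,x}$, $g_i=\one_{[0,\infty)}+\alpha_i*u_i$ and $\rho(\zeta)=\psi(\zeta)/\zeta$. By Lemma \ref{direct},
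\[
g_i(t)=\EE[e^{zE_i(t)};V_i(t)\le x].
\]

In both cases $\hat g_i=\rho/(f_i-z)$, and $\rho(y)\ge c/y$ for $y\ge1$. If $f_2-f_1=\hat\gamma$ for a finite signed measure $\gamma$, then
\begin{equation}\label{difference}
g_1-g_2=\begin{cases}\gamma*H&\text{in Case I},\\ \gamma*u_2+\gamma*\alpha_1*H&\text{in Case II}.\end{cases}
\end{equation}
Indeed, the two sides are right-continuous and have the same transform.

\begin{lemma}\label{core}
Let $f_1,f_2$ satisfy \eqref{gap}. Assume that the two models give the same law to $E(T)$ in Case I, or to $(E(T),V(T))$ in Case II. Then $f_1\equiv_Tf_2$.
\end{lemma}

\begin{proof}
Lemma \ref{tauber}, applied to the pair $(f_i,f_i)$ with $a=0$, gives
\begin{equation}\label{first}
g_i(T)=\frac{\rho(\lambda_i)e^{\lambda_iT}}{f_i'(\lambda_i)}+O(\lambda_i^Ce^{\theta\lambda_iT}).
\end{equation}
So $g_i(T)$ is finite for $z<f_i(\infty)$ and tends to infinity as $z\uparrow f_i(\infty)$. The common law determines this function of $z$. Therefore $f_1(\infty)=f_2(\infty)$, and $g_1(T)=g_2(T)$ below this value. As $z$ increases to it, $\lambda$ increases continuously to infinity. Put
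\[
Z(z)=\int_{\lambda_2}^{\lambda_1}\rho(y)e^{Ty}dy,\quad\text{so that}\quad Z'(z)=\frac{\rho(\lambda_1)e^{\lambda_1T}}{f_1'(\lambda_1)}-\frac{\rho(\lambda_2)e^{\lambda_2T}}{f_2'(\lambda_2)}.
\]
Since $f_1(\lambda_1)=f_2(\lambda_2)$ and the derivatives $f_i'$ are bounded on $[1,\infty)$,
\begin{equation}\label{Z}
|Z|\ge c\lambda^{-1}e^{\lambda T}\min(1,|\lambda_1-\lambda_2|),\qquad|f_2(\lambda)-f_1(\lambda)|\le C|\lambda_1-\lambda_2|.
\end{equation}

Suppose that $Z'=O^*(e^{b\lambda})$ for some $b\in(0,T)$. By \eqref{first} this holds for $b=\theta T$. Integrating in $z$ gives $Z=O^*(e^{b\lambda})$. By \eqref{Z}, both $\lambda_1-\lambda_2$ and $f_2(\lambda)-f_1(\lambda)$ are $O^*(e^{-(T-b)\lambda})$. Lemma \ref{support} shows that $f_1\equiv_{T-b}f_2$.

We may now apply Lemma \ref{tauber} to \eqref{difference} with $a=T-b$. Since $\Res(g_1-g_2)(T)=Z'$ and $g_1(T)=g_2(T)$, we obtain $Z'=O^*(e^{\theta b\lambda})$. Thus $b$ can be replaced by $\theta b$. By induction $f_1\equiv_{T-\theta^nT}f_2$ for all $n\ge1$.
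\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(a) If $\psi_1$ satisfies (A), then so does $\psi_2$, by Lemma \ref{compare}. Under either hypothesis, Lemma \ref{strip} and Case I of Lemma \ref{core} apply.

(b) By (a), $\psi_1\equiv_T\psi_2$. Replace every $w_l>T$ by $2T$, which does not change $(E(T),V(T))$. If the $\psi_i$ are unbounded, the $D_i$ are strictly increasing, and we may do the same for $w_l=T$. If they are bounded, then $H(0)>0$ in Case I, and \eqref{difference} at $T$ reads $0=\gamma\{T\}H(0)$. Hence $\Pi_1\{T\}=\Pi_2\{T\}$. In either case the modified models have $\psi_1=\psi_2$, and the hypotheses and conclusion are unaffected.

Under (A), each $\Psi_i(\cdot,x)$ is comparable to $\psi_1$ and so satisfies (A). Under either hypothesis, Case II of Lemma \ref{core} now gives $\nu_{1,x}=\nu_{2,x}$ on $[0,T)$ for every $x>0$. Together with (a) this proves (b).

(c) Fix $x$ and let $q(x)$ be the total mass of $\nu_x$. Delete the points with $j_l>x$, and let $E^x$ be the count of the resulting model. Its exponent is $\psi^x=\psi+\hat\nu_x-q(x)$. The time $\tau$ from Lemma \ref{direct} is exponential with rate $q(x)$ and is independent of $E^x$. Moreover $\{U(T)\le x\}=\{\tau>E^x(T)\}$, and $E(T)=E^x(T)$ on this event. Thus
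\[
P(E(T)\in ds,\ U(T)\le x)=e^{-q(x)s}P(E^x(T)\in ds).
\]
So $q(x)$ is the unique $q$ with $\EE[e^{qE(T)};U(T)\le x]=1$, and the data also determine the law of $E^x(T)$. Apply (a) to $\psi_1^x,\psi_2^x$ and to $\psi_1,\psi_2$. Subtracting gives $\nu_{1,x}=\nu_{2,x}$ on $[0,T)$.

(d) Both $\psi_i$ are unbounded, by Lemma \ref{compare}. We show that $f_1\equiv_Tf_2$ in Cases I and II. The passage from the first case to the second is as in (b). Each $f_i$ has positive drift or infinite L\'evy measure, so $f_i'(\lambda)\ge e^{-o(\lambda)}$.

Suppose that $a=0$, or that $f_1\equiv_af_2$ with $0<a<T$. Use \eqref{u} with $\xi=\lambda+1$, its analogue for $H$, and the bound $f_i(\lambda+1)-z\ge f_i'(\lambda+1)$. They show that $u_i(t)$ and $H(t)$ are at most $e^{\lambda t+o(\lambda)}$, uniformly on $[0,T]$. The function $v=g_1-g_2$ vanishes on $(T-\ell,T)$. Using \eqref{difference} if $a>0$, we find that $v_0=v\one_{[0,T)}$ satisfies
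\[
\|v_0\|_\infty\le\exp\big(\lambda(T-\ell-a)^++o(\lambda)\big).
\]
Let $m_i$ be the signed measure with transform $(f_i(\zeta)-z)/\zeta$. Its variation on $[0,t]$ is at most $C\lambda(1+t)$. The function $\Gamma=m_1*m_2*v$ has transform $\rho\cdot(f_2-f_1)/\zeta^2$, so it does not depend on $z$ and grows at most polynomially. The function $\Gamma_0=m_1*m_2*v_0$ equals $\Gamma$ on $[0,T)$. Also $\hat\Gamma_0(\lambda)=0$, because one of the $\hat m_i$ vanishes at $\lambda$. Hence
\[
|\hat\Gamma(\lambda)|=\Big|\int_T^\infty e^{-\lambda t}(\Gamma-\Gamma_0)\,dt\Big|\le\exp\big(-\lambda\min(T,a+\ell)+o(\lambda)\big).
\]
By Lemma \ref{support} we can replace $a$ by $\min(T,a+\ell)$. After finitely many steps $a=T$.
\end{proof}

If $D$ and $A$ are independent, the count need not be observed. Independence means that $\Phi$ is concentrated on the axes, and we then call the model \emph{uncoupled}. As above, $q(x)=-\log P(A(1)\le x)$ is the total mass of $\nu_x$. Multiplying $(d,\Phi)$ by a positive constant does not change the law of $V$.

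\begin{cor}
Let two uncoupled models satisfy one of the hypotheses on $\psi_1,\psi_2$ in Theorem \ref{main}{\rm(a)}, and let $q_1$ be continuous and not identically zero. Suppose that the two largest observations in $[0,T]$ have the same joint law in both models. Then the models agree before $T$ up to a constant factor. If $q_1=q_2$, it is enough that $V_1(T)\eqd V_2(T)$.
\end{cor}

\begin{proof}
Given $E(T)$, the positive observations in $[0,T]$ form a Poisson process with $q(x)E(T)$ expected points above $x$. Let $V^{(2)}(T)$ be the second largest. For $0<y\le x$,
\begin{align*}
P(V(T)\le x)&=\EE e^{-q(x)E(T)},\\
P(V(T)>x,\ V^{(2)}(T)\le y)&=q(x)\,\EE\big[E(T)e^{-q(y)E(T)}\big].
\end{align*}
The second formula shows that $q_2$ is a constant multiple of $q_1$, so we may assume $q_1=q_2$. By the first formula, the Laplace transforms of $E_1(T)$ and $E_2(T)$ agree on an interval. Apply Theorem \ref{main}(a).
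\end{proof}

\begin{remark}
The first formula also shows that $V(T)$ alone is not enough when $q$ is unknown. Any change of $D$ can then be compensated by a change of $q$.
\end{remark}

\section{Converse Limit Theorem for the CTRM}

The functional limit theorem for arrays in \cite[Theorem 3.1]{HS} assumes convergence of the sum-max processes. By Theorem \ref{main}, it is enough to check convergence at one time.

\begin{theorem}\label{converse}
For each $n$ let $(W_l^{(n)},J_l^{(n)})_{l\ge1}$ be iid in $[0,\infty)\times[0,1]$, with $P(W_1^{(n)}>0)>0$. Let $N_n$ and $V_n$ be the associated renewal process and CTRM, and let $c_n\to\infty$. Let $(E,V)$ belong to a model whose exponent $\psi$ satisfies {\rm(A)}. Then
\begin{equation}\label{onetime}
(N_n(T)/c_n,V_n(T))\Longrightarrow(E(T),V(T))
\end{equation}
if and only if
\[
\{(N_n(t)/c_n,V_n(t))\}_{0\le t\le T}\xrightarrow[n\to\infty]{J_1}\{(E(t),V(t))\}_{0\le t\le T}.
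\]
\end{theorem}

\begin{proof}
Evaluation at the endpoint $T$ is continuous, which gives one implication. Assume \eqref{onetime}. We may truncate the waiting times at $2T$. Consider the models with $\Phi_n=c_nP_{(W^{(n)},J^{(n)})}$. By \eqref{poisson}, the law of large numbers and tightness of $N_n(T)/c_n$, we have $\sup_{t\le T}|E_n(t)-N_n(t)/c_n|\to0$ in probability. So we may work with $E_n$.

For $x>0$ there is $s>0$ with $P(E(T)>s,V(T)<x)>0$. On the other hand,
\[
P(E_n(T)>s,\ V_n(T)<x)\le\min\big(e^{T-s\psi_n(1)},\,e^{-sq_n(x)}\big).
\]
Thus the sequences $\psi_n(1)$ and $q_n(x)$ are bounded. Every subsequence therefore has a further subsequence along which $\Phi_n\to\Phi_*$ vaguely off the origin and $\int w\,d\Phi_n\to d_*+\int w\,d\Phi_*$ for some $d_*\ge0$. For $\lambda,\xi\ge0$ and $x>0$ it follows that
\begin{equation}\label{exponents}
\int(1-e^{-\lambda w-\xi(j-x)^+})\,d\Phi_n\to d_*\lambda+\int(1-e^{-\lambda w-\xi(j-x)^+})\,d\Phi_*,
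\end{equation}
because the integrand is $\lambda w+O(w^2)$ near the origin. In particular $\psi_n\to\psi_*$. By \eqref{tails}, $P(E(T)\ge s)\ge2^{-k}$ for every $s<k/(4\psi_*(k/T))$, and hence $\psi(k/T)\le7\psi_*(k/T)$. So $(d_*,\Phi_*)$ is a model and $D_*$ is strictly increasing.

For L\'evy processes, convergence at time one implies $J_1$ convergence \cite[Corollary VII.3.6]{JS}. By \eqref{exponents} this applies to $(D_n(s),\sum_{s_l\le s}(j_l-x)^+)$. Replace the second coordinate by its largest jump so far, which is $(A_n(s)-x)^+$. This operation is $J_1$ continuous, since it commutes with time changes and is continuous for locally uniform convergence. Letting $x\downarrow0$ gives $(D_n,A_n)\Rightarrow(D_*,A_*)$.

As in \cite{HS}, we now use \cite[Proposition 2.3]{SH}. For a path $(\beta,\sigma)$ with $\sigma$ nondecreasing and unbounded, form the right-continuous version of $t\mapsto\beta(\sigma^{-1}(t-)-)$. This map is $J_1$ continuous at every path for which $\sigma$ is strictly increasing. Taking $\beta(s)=(s,A_n(s))$ and $\sigma=D_n$ gives $(E_n,V_n)\Rightarrow(E_*,V_*)$.

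The potential measure of a strictly increasing subordinator has no atoms. By the compensation formula, almost surely no $D_*(s_l)$ equals $T$. Hence $(E_*,V_*)$ is a.s.\ continuous at $T$, as is $(E,V)$, and the convergence holds on $[0,T]$. By \eqref{onetime} and Theorem \ref{main}(b), the two models agree before $T$. All subsequential limits therefore have the required law.
\end{proof}

\begin{remark}
Take $J^{(n)}=0$. If $N_n(1)/c_n$ converges to the Mittag-Leffler law of an inverse stable subordinator at time one, then $N_n/c_n$ converges to that process on $[0,1]$. The classical converse theorems rescale one fixed waiting time law. Here the rows may be unrelated.
\end{remark}

\section{Stability of the reconstruction}

We now make Theorem \ref{main}(a) quantitative. Fix $0<\kappa\le1/5$ and $0<t_0<t_1<T$. Let $\mathcal C$ be the class of Laplace exponents with
\[
\kappa\le\psi(1)\le1/\kappa,\qquad\psi(2\lambda)\ge(1+\kappa)\psi(\lambda)\quad(\lambda\ge1).
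\]
We measure errors in the L\'evy measure and in the data by
\begin{align*}
\Delta(\psi_1,\psi_2)&=\int_{t_0}^{t_1}|\bar\Pi_1(w)-\bar\Pi_2(w)|\,dw,\\
\mathcal W(\psi_1,\psi_2)&=\int_0^\infty|P(E_1(T)>s)-P(E_2(T)>s)|\,ds.
\end{align*}
The latter is the Wasserstein distance between the laws of the counts. All constants in this section are uniform over $\mathcal C$. Note that $\Delta$ is bounded on $\mathcal C\times\mathcal C$.

\begin{theorem}\label{stability}
\ 
\begin{itemize}
\item[(a)] If $\psi_1,\psi_2\in\mathcal C$ and $\mathcal W(\psi_1,\psi_2)\le e^{-L}$ with $L\ge1$, then $\Delta(\psi_1,\psi_2)\le C/L$.
\item[(b)] Let $t_1>T/2$. For each $k\in\mathbb N$ there are $\psi_\pm\in\mathcal C$ with $\Delta(\psi_+,\psi_-)\ge c/k$ such that the laws of $E_\pm(T)$ are within $C3^{-k}$ in both Wasserstein and total variation distance.
\item[(c)] Let $t_1>T/2$. For large $n$,
\[
\frac c{\log n}\le\inf_{\tilde\psi}\,\sup_{\psi\in\mathcal C}\,\EE\,\Delta(\tilde\psi,\psi)\le\frac C{\log n},
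\]
where the infimum is over all estimators based on $n$ independent copies of $E(T)$.
\end{itemize}
\end{theorem}

In the next two lemmas we assume the hypothesis of (a) with $L$ large. Put $F(\zeta)=e^{T\zeta}(\psi_2(\zeta)-\psi_1(\zeta))$.

\begin{lemma}\label{box}
There are $\theta<1$ and $M,\lambda_0,c_0>0$ such that
\[
|F(\lambda)|\le\lambda^C\big(1+\max_{Q_\lambda}|F|\big)\qquad(\lambda_0\le\lambda\le c_0L),
\]
where $Q_\lambda=\{\zeta:1\le\Re\zeta\le\theta\lambda,\ |\Im\zeta|\le M\lambda\}$.
\end{lemma}

\begin{proof}
We use the notation of Case I. The constants in Lemmas \ref{strip} and \ref{tauber} are uniform over $\mathcal C$. For $\psi\in\mathcal C$ we also have
\[
|\psi(\zeta)|\ge c\,\psi(|\zeta|)\qquad(\Re\zeta\ge1).
\]
If $|\Im\zeta|\le\Re\zeta$, this follows from $\Re\psi(\zeta)\ge\psi(\Re\zeta)$. Otherwise use \eqref{pm} and the resulting bound $m\le C(X+|Y|)$, with $r=1$. In the class $\mathcal C$ these hold whenever the real part is at least one.

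Consequently there are $M,\beta>0$ such that
\begin{equation}\label{far}
|\psi_i(\zeta)|\ge\max(3z,c|\zeta|^\beta)\qquad(\Re\zeta\ge1,\ |\zeta|\ge M\lambda).
\end{equation}
In particular $P(E_i(T)>s)\le e^{M\lambda T-3zs}$. By the Cauchy--Schwarz inequality,
\[
|u_1(T)-u_2(T)|\le(e^{-L}e^{M\lambda T}/z)^{1/2}\le1
\]
if $z\ge1$ and $\lambda\le c_0L$, where $c_0=1/(MT)$. In this range \eqref{first} gives $Z'=O^*(e^{\theta\lambda T})$. At any fixed large $z$, the value of $Z$ is bounded uniformly over $\mathcal C$. Integrating and using \eqref{Z}, we get $|\lambda_1-\lambda_2|\le1$ for $\lambda_0\le\lambda\le c_0L$.

By \eqref{far}, the inversion integral
\[
u_1(T)-u_2(T)=\frac1{2\pi\ii}\int_{\Re\zeta=\lambda+2}\frac{F(\zeta)\,d\zeta}{\zeta(\psi_1(\zeta)-z)(\psi_2(\zeta)-z)}
\]
converges absolutely. Move the contour to the right, upper and lower sides of $Q_\lambda$, continued by vertical rays on $\Re\zeta=1$. By \eqref{gap} and \eqref{far}, only the poles $\lambda_1,\lambda_2$ are crossed, and they contribute $Z'$. On the rays the integrand is $O(|\zeta|^{-1-\beta})$. On the three sides it is $O^*(\max_{Q_\lambda}|F|)$. Hence $Z'=O^*(1+\max_{Q_\lambda}|F|)$. Since $Q_\lambda$ increases with $z$, the same bound holds for $Z$. Now apply \eqref{Z}.
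\end{proof}

\begin{lemma}\label{decay}
For every $b<T$ there are $c,C>0$ such that, for large $L$,
\[
|\psi_2(\zeta)-\psi_1(\zeta)|\le C|\zeta|e^{-b\Re\zeta}\qquad(\Re\zeta\ge1,\ |\zeta|\le cL).
\]
\end{lemma}

\begin{proof}
The function $B(\zeta)=\kappa(\psi_2(\zeta)-\psi_1(\zeta))/(8(1+\zeta))$ is bounded by one in the right half-plane. We may assume $B\not\equiv0$. Its canonical factorization \cite[Chapter 11]{Duren} reads
\[
-\frac{\log|B(\zeta)|}{\Re\zeta}=a_\infty+\int K(\zeta,\omega)\,m(d\omega),
\]
where $a_\infty\ge0$ and $m$ is a positive measure on the closed half-plane. On the imaginary axis $K(\zeta,\omega)=|\zeta-\omega|^{-2}$. In the interior, $m$ gives mass $2\Re\omega$ to each zero of $B$, counted with multiplicity, and
\[
K(\zeta,\omega)=\frac1{2\Re\zeta\,\Re\omega}\log\Big|\frac{\zeta+\bar\omega}{\zeta-\omega}\Big|.
\]
In both cases $(|\zeta|+|\omega|)^{-2}\le K(\zeta,\omega)\le|\zeta-\omega|^{-2}$. Define
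\[
y(R)=T-a_\infty-\int(R+|\omega|)^{-2}m(d\omega).
\]
This function is finite, nondecreasing and at most $T$. The lower bound on $K$ gives
\begin{equation}\label{upper}
\log|B(\zeta)|\le(y(R)-T)\Re\zeta\qquad(|\zeta|\le R).
\end{equation}

In the other direction we claim that
\[
\frac1R\int_R^{2R}K(\lambda,\omega)\,d\lambda\le\frac1{(R+|\omega|)^2}+C_1\Big(\frac1{(R+|\omega|)^2}-\frac1{(2R+|\omega|)^2}\Big).
\]
The difference in parentheses is at least $R/(4(R+|\omega|)^3)$. For $|\omega|\ge4R$ the claim thus follows from $K\le(|\omega|-2R)^{-2}$. For $|\omega|<4R$ it suffices to bound the average by $C/R^2$. If $\Re\omega\le R/2$, then $K\le4/R^2$. Otherwise $K\le R^{-2}\log(6R/|\lambda-\omega|)$, whose average is at most $C/R^2$.

Integrating the claim against $m$, we find $\lambda\in[R,2R]$ with
\[
\lambda^{-1}\log|F(\lambda)|\ge y(R)-C_1(y(2R)-y(R)).
\]
Let $M_1=2M+2$, so that $Q_\lambda\subset\{|\zeta|\le M_1R\}$. If $\lambda_0\le R\le c_0L/2$, then Lemma \ref{box} and \eqref{upper} bound the left side by $\theta\,y(M_1R)^++C(\log R)/R$. Rearranging gives
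\[
y(R)^+\le\theta_1\,y(M_1R)^++C\frac{\log R}R,\qquad\theta_1=\frac{C_1+\theta}{C_1+1}<1.
\]
Fix $k$ with $\theta_1^kT<T-b$ and iterate $k$ times. For large $L$ we obtain $y(c_0L/(2M_1^k))\le T-b$, and \eqref{upper} proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{stability}]
(a) We may assume that $L$ is large. Fix $b\in(t_1,T)$ and let $R=cL$ as in Lemma \ref{decay}. The signed measure $m=(d_2-d_1)\varepsilon_0+(\bar\Pi_2-\bar\Pi_1)dw$ has transform $(\psi_2-\psi_1)/\zeta$. Choose a smooth function $\chi$ supported in $[-1/2,1/2]$ with $\chi(0)=1$. For $t\in[t_0,t_1]$ and $1\le\sigma\le R/2$ put
\[
h(\sigma)=\frac1{2\pi}\int e^{(\sigma+\ii\eta)t}\,\hat m(\sigma+\ii\eta)\,\chi(\eta/R)\,d\eta.
\]
The Cauchy--Riemann equations and integration by parts move derivatives in $\sigma$ onto $\chi$. Hence $|h^{(j)}(\sigma)|\le CR^{1-j}e^{-(b-t_1)\sigma}$ for $j=0,1,2$. Taylor's formula at $R/2$ gives
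\[
|h(1)|\le|h(R/2)|+R|h'(R/2)|+\int_1^{R/2}\sigma|h''(\sigma)|\,d\sigma\le C/R.
\]
Now $h(1)=e^t\,\varphi_R*\tilde m(t)$, where $\tilde m(dw)=e^{-w}m(dw)$, $\varphi_R(t)=R\varphi(Rt)$, and $\varphi$ is a Schwartz function of integral one.

Split $\tilde m$ at $t_0/2$. The lower part has bounded total variation, so it contributes $O(1/R)$ to the convolution on $[t_0,t_1]$. The upper part has the density $g(w)=e^{-w}(\bar\Pi_2-\bar\Pi_1)(w)\one_{\{w>t_0/2\}}$. This function has uniformly bounded variation, so $\|\varphi_R*g-g\|_{L^1}\le C/R$. Therefore $\int_{t_0}^{t_1}|g|\le C/R$, which proves (a).

(b) We use the usual device of matching moments. Choose an interval $[t_*-r,t_*+r]\subset(\max(t_0,T/2),t_1)$ with $0<r\le(T-t_*)/6$. Let $\gamma_+$ and $\gamma_-$ be the laws of $t_*+r\cos(\pi l/k)$, where $l$ is uniform on the even, respectively odd, integers in $[0,2k)$. They have equal moments of all orders less than $k$, and their distribution functions differ by $1/k$ almost everywhere on the interval. Put
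\[
\psi_\pm(\lambda)=\sqrt\lambda+1-\hat\gamma_\pm(\lambda).
\]
These exponents belong to $\mathcal C$, and $\Delta(\psi_+,\psi_-)=2r/k$. Two jumps from $\gamma_\pm$ exceed $T$, so
\[
P(E_\pm(T)>s)=e^{-s}\operatorname{erfc}\Big(\frac s{2\sqrt T}\Big)+\int se^{-s}\operatorname{erfc}\Big(\frac s{2\sqrt{T-w}}\Big)\gamma_\pm(dw).
\]
The integrand and its derivative in $s$ are holomorphic in $w$ on the disc $|w-t_*|\le(T-t_*)/2$, and are bounded there by $C(1+s)e^{-s}$. Subtract their Taylor polynomials of degree $k-1$. This shows that the tails and the densities of $E_\pm(T)$ differ by at most $C3^{-k}(1+s)e^{-s}$.

(c) In (b) take $k=\lceil\log n\rceil$. The total variation distance between the laws of the two samples is at most $Cn3^{-k}$, which tends to zero. Le Cam's two-point argument \cite[Chapter 2]{Tsy} gives the lower bound.

For the upper bound, the expected Wasserstein distance between the empirical and the true law is at most
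\[
n^{-1/2}\int_0^\infty P(E(T)>s)^{1/2}ds\le Cn^{-1/2},
\]
by \eqref{tails}. In a countable $\mathcal W$-dense subset of $\mathcal C$, let $\tilde\psi$ be the first element which minimizes the distance to the empirical law up to $1/n$. Then $\mathcal W(\tilde\psi,\psi)\le n^{-1/4}$ outside an event of probability at most $Cn^{-1/4}$. Apply (a).
\end{proof}

\section{Governing Equations and Examples}

In the uncoupled case $G(t,x)=P(V(t)\le x)$ is a mild solution, in the sense of \cite[Section 5]{HS}, of $\partial_t^\psi G=-q(x)G$. Here
\[
\partial_t^\psi g(t)=d\cdot g'(t)+\frac{\partial}{\partial t}\int_0^t\bar\Pi(t-w)(g(w)-g(0))\,dw
\]
is the general time fractional derivative with memory kernel $\bar\Pi$. The same operator governs limits of continuous time random walks. Let $X$ be a L\'evy process in $\mathbb R^m$ with generator $\mathcal L$, independent of $D$. Then $v(t,y)=\EE\,v_0(y+X(E(t)))$ is the mild solution of $\partial_t^\psi v=\mathcal Lv$ with initial value $v_0$; see \cite{MS,Chen}. The next result answers the fixed-time question of \cite{LLY} on the whole space, for kernels which need not be mixtures of powers, or even continuous.

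\begin{cor}
Let $X\not\equiv0$ and $v_0\in L^1(\mathbb R^m)$ with $\int v_0\ne0$ be given. Suppose that $\psi_1$ satisfies {\rm(A)}, or that $\psi_1$ and $\psi_2$ satisfy {\rm(B)}. If the corresponding solutions coincide at time $T$, then $d_1=d_2$ and the memory kernels coincide on $(0,T)$.
\end{cor}

\begin{proof}
Write $\EE e^{\ii p\cdot X(s)}=e^{-s\eta(p)}$. The Fourier transform of $v_i(T,\cdot)$ is that of $v_0$ multiplied by $\EE e^{-\eta(p)E_i(T)}$. Thus the Laplace transforms of $E_1(T)$ and $E_2(T)$ agree at $\eta(p)$ for all small $p$. Since $X\not\equiv0$, these points accumulate at zero, where both transforms are holomorphic by \eqref{tails}. Hence $E_1(T)\eqd E_2(T)$, and Theorem \ref{main}(a) applies.
\end{proof}

\begin{example}
Consider all waiting time laws which have a density satisfying (B) near zero and are arbitrary elsewhere. This class includes the exponential, gamma, Weibull and Mittag-Leffler waiting times. By \eqref{poisson} and Theorem \ref{main}(a), the probabilities $P(N(T)=k)$, $k\ge0$, determine $P(W>w)$ for all $w<T$ within the class. In particular, if the single variable $N(T)$ is Poisson with mean $aT$, then $P(W>w)=e^{-aw}$ for $w<T$.

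Now restrict to couplings for which $P(J\le x\mid W=w)$ is bounded away from zero for small $w$, for each $x>0$. Then Theorem \ref{main}(b) applies. The joint law of block count and block maximum determines the law of $(W,J)$ on $\{W<T\}$.
\end{example}

\begin{example}
We construct two strictly increasing subordinators with $E_+(1)\eqd E_-(1)$ whose L\'evy measures differ on $(1/2,1)$. Thus the interval in Theorem \ref{main}(d) cannot be reduced to a point.

We choose rationally independent numbers $a_k$ with $a_1=1/20$ and $0<a_{k+1}<a_k/2$. Put
\[
\Pi_k=\varepsilon_{a_1}+\dots+\varepsilon_{a_k},\qquad\Sigma_k=a_1\mathbb N_0+\dots+a_k\mathbb N_0.
\]
Let $b_1=a_1$ and $b_{k+1}=b_k+2a_k$, so that $b_k<1/4$. Along with the $a_k$ we construct right-continuous step functions $G_k$, supported in $(0,b_k)$ and with no jump in $\Sigma_k$, such that
\begin{equation}\label{moments}
\int G_k\,d\Pi_k^{*n}=0\qquad(n\ge0).
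\end{equation}
Start with $G_1=\one_{[a_1/3,\,2a_1/3)}$.

Given $G_k$, choose $r>0$ such that it is constant on $[y,y+r]$ for every $y\in\Sigma_k$. Let $a=a_{k+1}$ be small and outside the rational span of $a_1,\dots,a_k$ and the jump points of $G_k$. Then $G_k$ has no jump in $\Sigma_{k+1}$. Consider the errors
\[
e_n=\int G_k\,d\Pi_{k+1}^{*n}=\sum_{l=0}^n\binom nl\int G_k((n-l)a+y)\,\Pi_k^{*l}(dy).
\]
They vanish for $na\le r$, by \eqref{moments}, and for $na>b_k$. For the remaining $n$, let $l_n$ be the largest integer with $na+l_n(a_k-a)\le b_k$. Then $l_n\le1/a_k$, and only terms with $l\le l_n$ contribute. So $|e_n|\le C_kn^{l_n}$, where $C_k$ does not depend on $a$.

For small $a$ all these $n$ exceed $l_n+2$. The point
\[
x_n=(n-l_n-2)a+(l_n+2)a_k
\]
lies in $(b_k,b_{k+1})$. By rational independence it has mass $\binom n{l_n+2}$ under $\Pi_{k+1}^{*n}$, and mass zero under every other convolution power. Take a half-open interval $I_n=[x_n-\epsilon_n,x_n+\epsilon_n)$ whose closure lies in $(b_k,b_{k+1})$ and contains no other point of $\Sigma_{k+1}$. Then
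\[
G_{k+1}=G_k-\sum_{r<na\le b_k}e_n\binom n{l_n+2}^{-1}\one_{I_n}
\]
has the required properties. The total variation of $G_{k+1}-G_k$ is at most $C_k'\sum_{n>r/a}n^{-2}$. We take $a$ so small that this is less than $2^{-k}$.

The $G_k$ converge in variation to $G(y)=\gamma[0,y]$, where $\gamma$ is a finite signed measure on $(0,1/4]$ of total mass zero. It is nonzero because $G=G_1$ on $(0,b_1)$. Let $D$ be the driftless subordinator with L\'evy measure $\Pi=\sum_k\varepsilon_{a_k}$, and let $D_k$ be the sum of its jumps of size at least $a_k$. By \eqref{moments}, $\EE G_k(D_k(s))=0$. Since $\Pi$ is infinite, $D(s)$ has no atoms for $s>0$ \cite[Theorem 27.4]{Sato}. Letting $k\to\infty$ gives $\EE G(D(s))=0$.

Finally, let $\gamma_\pm$ be the images of the positive and negative parts of $\gamma$ under $y\mapsto1-y$. They are different measures on $[3/4,1)$ with the same mass $m$. Let $D_\pm$ be the driftless subordinators with L\'evy measures $\Pi+\gamma_\pm$. Two jumps from $\gamma_\pm$ exceed one, so for all $s>0$
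\begin{align*}
P(D_+(s)\le1)-P(D_-(s)\le1)&=se^{-ms}\int P(D(s)\le y)\,\gamma(dy)\\
&=-se^{-ms}\,\EE G(D(s))=0.
\end{align*}
Hence $E_+(1)\eqd E_-(1)$. If we attach the same independent extremal process $A$ to both subordinators, then also $(E_+(1),V_+(1))\eqd(E_-(1),V_-(1))$.
\end{example}

\end{document}
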